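\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\viol}{\mathsf{viol}}
\newcommand{\cc}{\mathsf{cc}}

\title{Algorithms for Metric Learning with Imperfect Information\\ and No Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every pair among $n$ objects is labeled similar or dissimilar. We wish to place the objects in a metric space so that as many pairs as possible are respected: similar ones should be within distance $u$, and dissimilar ones at distance at least $\ell$. Ihara Centurion, Mohammadi and Sidiropoulos gave algorithms for embedding into $\R^d$ and into trees. These relax both thresholds. If the optimum violates a $\zeta$ fraction of the pairs, they take quasi-polynomial time and may violate a fraction of roughly $\zeta^{1/2}\log^{3/4}n$.

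We show how to violate at most a $\zeta+\eps$ fraction, for every $\zeta$, without relaxing the thresholds. The running time is linear in $n$, and exponential only in a fixed polynomial of $d/\eps$ (of $1/\eps$ for trees). For $\R^d$ we also give a guarantee that stays meaningful when the set $\cS$ of similar pairs is sparse: at most $2\,\opt+\eps|\cS|$ violations, in time $O((n+|\cS|)\log n)$ for fixed $d,\eps,u,\ell$. It is NP-hard to bring the factor $2$ arbitrarily close to $1$. Our main tool is a finite \emph{universal host}, computable in advance, in which every instance has a nearly optimal solution.
\end{abstract}

\section{Introduction}

Clustering, nearest-neighbor search and visualization all start from a distance function on the data. In supervised \emph{metric learning} this function is inferred from labels that say which objects are alike (see \cite{Kul13} for a survey). Ihara Centurion, Mohammadi and Sidiropoulos \cite{IMS19} formulated the task as an optimization problem, in which one looks for an embedding that keeps similar objects close and dissimilar objects apart. They obtained approximation schemes for Euclidean and tree targets under the promise that all labels can be respected at once, and much weaker guarantees without it.

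\textbf{Noise, distortion and sparsity.}
Three issues remain. First, labels contain mistakes, and the guarantees of \cite{IMS19} become vacuous for large $n$ if any constant fraction of them is wrong. Second, the algorithms solve a relaxed problem, with looser thresholds than those of the optimum they compete against. Third, the error is measured against the number of all pairs. If each object is similar to only a small fraction of the others, then such a bound is met by placing all objects far apart. In this paper we resolve the first two issues for both targets, and the third for Euclidean space.

\subsection{Problem formulation}

We use the terminology of \cite{IMS19}. An instance $\gamma=(X,\cS,\cD,u,\ell)$ consists of a set $X$ of $n$ objects, a partition of $\binom X2$ into \emph{similar} pairs $\cS$ and \emph{dissimilar} pairs $\cD$, and thresholds $u,\ell>0$. The thresholds are rational numbers of total bit length $b$. They are part of the input, and either may be the larger one.

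A map $f$ from $X$ to a metric space $(Y,\rho)$ \emph{violates} a pair $\{x,y\}$ if
\[
\{x,y\}\in\cS \text{ and } \rho(f(x),f(y))>u,
\qquad\text{or}\qquad
\{x,y\}\in\cD \text{ and } \rho(f(x),f(y))<\ell .
\]
Otherwise it \emph{satisfies} the pair. We write $\cost(f)$ for the number of violated pairs, and $\opt_Y(\gamma)$ for the minimum cost of a map into $Y$. The \emph{accuracy} of $f$ is $1-\cost(f)/\binom n2$. The accuracy of a \emph{$c$-embedding} is defined in the same way, but with the thresholds $cu$ and $\ell/c$; the number $c\ge1$ is its \emph{contrastive distortion}. Thus a $1$-embedding is judged by the original thresholds.

\subsection{Our contribution}

Throughout, $\eps,\eps'\in(0,1/2]$, ``with high probability'' means with probability at least $1-1/n$, and the constants hidden in exponents are absolute.

\textbf{Learning Euclidean metric spaces.}
Suppose that the best $1$-embedding into $\R^d$ has accuracy $1-\zeta$. For fixed $u$ and $\ell$, Theorems 1.3 and 1.4 of \cite{IMS19} compute a $(1+\eps')$-embedding with the following guarantees.
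\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
 & accuracy & running time\\ \hline
$\zeta=0$ & $1-\eps$ & $n^{O(1)}2^{(d/(\eps\eps'))^{O(d^2)}}$\\
$\zeta>0$ & $1-O(\zeta^{1/2}\log^{3/4}n\,(\log\log n)^{1/2})-\eps$ & $n^{O(1)}2^{\eps^{-2}(d\log n/(\zeta\eps'))^{O(d)}}$
\end{tabular}
\end{center}
Our first result strengthens both theorems. The algorithm does not need to know $\zeta$.

\begin{theorem}[Learning Euclidean metric spaces without distortion]\label{thm:euclid}
Let $d\ge1$ and $\zeta\ge0$, and let $\gamma$ be an instance that has a $1$-embedding into $\R^d$ with accuracy $1-\zeta$. Given $\gamma$, $d$ and $\eps$, a randomized algorithm computes with high probability a $1$-embedding $\widehat f:X\to\R^d$ with accuracy at least $1-\zeta-\eps$, in time
\[
n\,(d/\eps)^{O(1)}+2^{(d/\eps)^{O(1)}}(b\log n)^{O(1)} .
\]
\end{theorem}

For fixed $d,\eps,u,\ell$ the running time is $O(n)$, so most labels are never read. The dependence on $d$ is singly rather than doubly exponential. If we allow distortion $1+\eps'$, as in \cite{IMS19}, it disappears altogether.

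\begin{corollary}[Dimension-free running time]\label{cor:jl}
Under the assumptions of Theorem \ref{thm:euclid}, a $(1+\eps')$-embedding into $\R^d$ with accuracy at least $1-\zeta-\eps$ can be computed with high probability in time $n(\eps\eps')^{-O(1)}+2^{(\eps\eps')^{-O(1)}}(b\log n)^{O(1)}$.
\end{corollary}

\textbf{Few similar pairs.}
Placing all objects far apart has cost $|\cS|$. Hence an additive error of $\eps\binom n2$ says nothing when $|\cS|=o(n^2)$. Our second result has an additive error of $\eps|\cS|$, at every density.

\begin{theorem}[Learning Euclidean metric spaces with few similar pairs]\label{thm:sparse}
Let $d\ge1$, let $\gamma$ be any instance, and put $\lambda=\max\{1,u/\ell\}$. Given $\gamma$, $d$ and $\eps$, a randomized algorithm computes with high probability a map $\widehat f:X\to\R^d$ with
\[
\cost(\widehat f)\le 2\,\opt_{\R^d}(\gamma)+\eps|\cS|,
\]
in time $2^{(\lambda d/\eps)^{O(d)}}\big((n+|\cS|)\log n+b^{O(1)}\big)$.
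\end{theorem}

With perfect information this gives at most $\eps|\cS|$ violations, in place of the $\eps\binom n2$ of \cite{IMS19}, with no distortion and a smaller running time. The additive term cannot simply be dropped, because deciding whether $\opt_{\R^2}(\gamma)=0$ is NP-hard \cite[Theorem 1.2]{IMS19}. A multiplicative loss is needed as well, even on the line.

\begin{theorem}[Hardness of learning with few similar pairs]\label{thm:hard}
There is an absolute constant $\beta>0$ with the following property. For every fixed $d\ge1$ there are fixed thresholds $u<\ell$ for which it is NP-hard to compute a number between $\opt_{\R^d}(\gamma)$ and $(1+\beta)\opt_{\R^d}(\gamma)+\beta|\cS|$.
\end{theorem}

Taking $\eps=1/n^2$ in Theorem \ref{thm:euclid} yields an optimal solution. So Theorem \ref{thm:hard} also shows that, under the randomized Exponential Time Hypothesis, the running time in Theorem \ref{thm:euclid} cannot be lowered to $2^{(1/\eps)^{o(1)}}(bn)^{O(1)}$ in any fixed dimension.

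\textbf{Learning tree metric spaces.}
Here the algorithm also chooses the target, which may be any tree with positive edge lengths. Theorems 1.5 and 1.6 of \cite{IMS19} give distortion $1+\eps'$ and the two accuracies in the table above. The running time is $n^{O(1)}2^{(1/(\eps\eps'))^{O(1/\eps)}}$ for $\zeta=0$, and quasi-polynomial otherwise. We again strengthen both.

\begin{theorem}[Learning tree metric spaces without distortion]\label{thm:tree}
Let $\zeta\ge0$, and let $\gamma$ be an instance that has a $1$-embedding into some tree with accuracy $1-\zeta$. Given $\gamma$ and $\eps$, a randomized algorithm computes with high probability a tree $\widehat T$ and a $1$-embedding $\widehat f:X\to V(\widehat T)$ with accuracy at least $1-\zeta-\eps$, in time $n\,\eps^{-O(1)}+2^{\eps^{-O(1)}}(b\log n)^{O(1)}$.
\end{theorem}

We have not optimized the polynomials in the exponents. We do not know whether $2$ is the best factor in Theorem \ref{thm:sparse}, or whether that theorem has an analogue for trees.

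\subsection{Overview of our techniques}

The distortion in \cite{IMS19} comes from rounding to a grid. A grid is finite only in a bounded region, so the input must first be partitioned, and this causes the loss under imperfect information. We discretize the target in a different way.

\textbf{Learning without distortion.}
\begin{description}
\item[Step 1: Describing a solution by a sample.]
Some nearly optimal solution places every object at a best position with respect to a few \emph{anchors}, which are the images of sampled objects. Balls have small VC dimension, so $(d/\eps)^{O(1)}$ anchors suffice even though the target is infinite.

\item[Step 2: Building a universal host.]
The anchors range over a continuum and cannot be enumerated. However, best positions can be chosen from a finite list of semi-algebraic functions of the anchors. All that matters is how the distances between these positions compare with $u$ and $\ell$. We compute one choice of anchors for each possible outcome of the comparisons. The resulting positions form a set $U\subset\R^d$ of size $2^{(d/\eps)^{O(1)}}$ that serves all instances at once. For trees, linear programming replaces the semi-algebraic computation.

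\item[Step 3: Embedding into the host.]
What remains is a dense constraint satisfaction problem over the alphabet $U$. We solve it by applying Step 1 again, now enumerating the anchors.
\end{description}

\textbf{Few similar pairs.}
We use local search. A move removes a set $C$ from the current embedding and places it in a fresh, distant copy of $U$. For the analysis, we cut an optimal solution into well-connected clusters with $\sum|C|^2=O(|\cS|)$, for fixed $d,\eps,\lambda$. We can then afford an error of a small multiple of $|C|^2$ on each cluster. The algorithm does not know these clusters. But a short random exploration from a vertex of $C$ has a constant probability of finding a superset of $C$ of size $O(|C|)$, and the best move inside that superset is again a dense problem.

\subsection{Related work}\label{sec:related}

\textbf{Dense constraint satisfaction.}
For finite alphabets, additive approximation by exhaustive sampling is classical \cite{AKK99,GGR98}. The block-by-block argument in Section \ref{sec:sampling} is that of Goldreich, Goldwasser and Ron \cite{GGR98}. We give it in a form that allows infinite alphabets. Dense problems over the reals were treated by Cohen-Addad et al.~\cite{CFG24}, for $\ell_0$ low-rank approximation.

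\textbf{Fitting Euclidean distances.}
When the input prescribes a numerical distance for each pair, additive schemes are known for squared-error objectives \cite{DHK21,ABH26}. Bhore, Dey, de Mesmay and Newman \cite{BDMN26}, and independently Fan \cite{Fan26}, recently gave a PTAS in fixed dimension for minimizing the number of distances that are not realized exactly. The additive scheme in \cite{BDMN26} is the closest precedent for our Step 2. It describes positions by labels that refer to a sample, eliminates quantifiers, and solves a finite problem for each cell of an arrangement in the space of placements of the sample. Its analysis uses the fact that exact distances to a set determine the distances to its affine span, which fails for inequalities. Moreover, its arrangement is built from order $n^2$ predicates that depend on the input, whereas our host depends only on $d,\eps,u,\ell$.

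\textbf{Property testing.}
For $u\ge\ell$, the optimum is the edit distance from the graph $(X,\cS)$ to a hereditary property. Such distances can be estimated to within $\eps n^2$ with a number of queries independent of $n$ \cite{AS08,FN07}. Carenini and Seth \cite{CS26} showed that estimation needs only polynomially more queries than testing. These results concern the number of queries needed to estimate the value, rather than the time needed to find an embedding.

\textbf{Correlation Clustering.}
For $\ell\ge nu$ our problem is equivalent to Correlation Clustering \cite{BBC04}. That problem is APX-hard \cite{CGW05}, and Theorem \ref{thm:hard} transfers this kind of hardness to fixed thresholds. Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan and Zhang \cite{CLP24} studied the local search for Correlation Clustering that inserts one new cluster at a time. We borrow this move, and the summation over optimal clusters that gives the factor $2$. In that special case they go below $2$ and need no additive term; see also \cite{CCL25}. Our clusters need not be close to cliques, and each needs an embedding of its own, so the search for a good move is different. The idea of cutting an instance into well-connected pieces and embedding them far apart is already in \cite{IMS19}. We use the cutting only in the analysis.

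\subsection{Organization}

Section \ref{sec:prelim} fixes notation and states the tools we cite. Section \ref{sec:sampling} contains the sampling argument. Theorem \ref{thm:euclid} and Corollary \ref{cor:jl} are proved in Section \ref{sec:euclid}, and Theorem \ref{thm:sparse} in Section \ref{sec:sparse}. Section \ref{sec:tree} treats trees, and Section \ref{sec:hard} proves the hardness result.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$. Let $G_\cS$ be the graph $(X,\cS)$, and let $\deg(x)$ be the degree of $x$ in it. For disjoint $A,B\subseteq X$, let $e(A,B)$ be the number of similar pairs between $A$ and $B$, and let $e(A)$ be the number inside $A$. For a partition $P$ of $X$, let $\cut(P)$ be the number of similar pairs that $P$ separates. The cost of a map defined on $C\subseteq X$ counts only pairs inside $C$. The neighborhood of $x$ in a graph $H$ is $N_H(x)$.

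We work on a word RAM that can draw random integers, and assume without loss of generality that $1/\eps$ and $1/\eps'$ are integers. In Theorem \ref{thm:sparse}, $G_\cS$ is given by adjacency lists. Elsewhere the label of a pair can be read in constant time. An embedding is output as a finite host together with a pointer for each object (and, in Theorem \ref{thm:sparse}, an integer translation). Coordinates are exact real algebraic numbers, each given by an integer polynomial and an isolating interval.

Open balls in $\R^d$ have VC dimension $d+1$, and so do closed balls \cite{Dud79}. By the Sauer--Shelah lemma, a family of VC dimension at most $v$ has at most $(s+1)^v$ traces on $s$ points. We also need the uniform law of large numbers.

\begin{theorem}[{see \cite[Theorem 8.3.23]{Ver18}}]\label{thm:vc}
Let $\mathcal F$ be a family of subsets of a finite set $X$, of VC dimension at most $v$, where $v\ge1$. If $y_1,\ldots,y_s$ are independent uniform elements of $X$, then
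\[
\E\max_{A\in\mathcal F}\left|\frac{|\{j:y_j\in A\}|}{s}-\frac{|A|}{|X|}\right|=O\big(\sqrt{v/s}\big).
\]
\end{theorem}

The next statement is a weak form of the standard bounds for quantifier elimination and for sampling sign conditions.

\begin{theorem}[{\cite{Ren92}, \cite[Chapters 13 and 14]{BPR06}}]\label{thm:qe}
Let $m,D,k\ge2$. Let $\mathcal Q$ be a set of at most $m$ polynomials in $k$ variables, of degree at most $D$, with integer coefficients of bit length at most $\tau$. For some $L=(mD)^{k^{O(1)}}$, each of the following can be done in time $L\tau^{O(1)}$.
\begin{description}
\item[(1)] Given a prenex formula over the reals with at most two quantifier blocks and at most $m$ atoms, each a sign condition on a member of $\mathcal Q$, compute an equivalent quantifier-free formula with at most $L$ atoms. In particular, sentences can be decided.
\item[(2)] Compute at most $L$ points of $\R^k$ with algebraic coordinates, such that every sign vector that $\mathcal Q$ attains on $\R^k$ is attained at one of them.
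\end{description}
In the output, all degrees are at most $L$ and all bit lengths are at most $L\tau$.
\end{theorem}

\section{Sampling and dense labeling problems}\label{sec:sampling}

This section shows that a nearly optimal solution can be described by the images of a small sample. We work in slightly greater generality, which is needed in Section \ref{sec:sparse}.

A \emph{labeling problem} on a set $X$ of size $n$ has an alphabet $\Sigma$, possibly infinite, and functions $w_x:\Sigma\to\mathbb Z_{\ge0}$ and $\psi_{x,y}:\Sigma^2\to\{0,1\}$ for $x,y\in X$. We require $\psi_{x,y}(a,a')=\psi_{y,x}(a',a)$ and $\psi_{x,x}=0$. The value of $f:X\to\Sigma$ is
\[
F(f)=\sum_{x\in X}w_x(f(x))+\sum_{\{x,y\}\in\binom X2}\psi_{x,y}(f(x),f(y)),
\]
and $F^*$ is the minimum value. Embedding an instance into $Y$ is the case where $\Sigma=Y$, $w_x=0$, and $\psi_{x,y}$ indicates that $\{x,y\}$ is violated.

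The problem is \emph{$(\delta,s)$-samplable} if for every $x\in X$ and every $f:X\to\Sigma$,
\begin{equation}\label{eq:samplable}
\E\,\sup_{a\in\Sigma}\left|\frac1s\sum_{j=1}^s\psi_{x,y_j}(a,f(y_j))-\frac1n\sum_{y\in X}\psi_{x,y}(a,f(y))\right|\le\delta,
\end{equation}
where $y_1,\ldots,y_s$ are independent and uniform in $X$.

Let $t=\lceil1/\delta\rceil$, and split $X$ into blocks $X_1,\ldots,X_t$, possibly empty, of size at most $\lceil n/t\rceil$. A \emph{sample} is an array $R=(y_{i,j})\in X^{t\times s}$, and a choice of \emph{anchors} is an array $z=(z_{i,j})\in\Sigma^{t\times s}$. Together they define a labeling $f_{R,z}$, which gives each $x\in X_i$ a label $a$ minimizing
\begin{equation}\label{eq:response}
w_x(a)+\frac ns\sum_{j=1}^s\psi_{x,y_{i,j}}(a,z_{i,j}).
\end{equation}
The minimum exists, since the values lie in $\frac1s\mathbb Z_{\ge0}$. Ties may be broken by any rule that depends only on $x$ and on the $i$-th rows of $R$ and $z$.

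\begin{lemma}[Describing a solution by anchors]\label{lem:anchors}
If the problem is $(\delta,s)$-samplable and $R$ is uniformly random, then
$\E_R\big[\min_zF(f_{R,z})\big]\le F^*+3\delta n^2$.
\end{lemma}

\begin{proof}
Let $f_0$ be optimal. For $i=1,\ldots,t$, set $z_{i,j}=f_{i-1}(y_{i,j})$ for all $j$, and obtain $f_i$ from $f_{i-1}$ by relabeling each $x\in X_i$ with the chosen minimizer of \eqref{eq:response}. Then $f_t=f_{R,z}$.

Fix $i$ and condition on the first $i-1$ rows of $R$. This determines $g=f_{i-1}$, and leaves row $i$ uniform. Write $g'=f_i$, and for $x\in X_i$ let
\[
L_x(a)=w_x(a)+\sum_{y\in X}\psi_{x,y}(a,g(y)).
\]
By \eqref{eq:samplable}, the supremum over $a$ of the absolute difference between $L_x(a)$ and \eqref{eq:response} has expectation at most $\delta n$. Since $g'(x)$ minimizes \eqref{eq:response}, we get $\E[L_x(g'(x))-L_x(g(x))]\le2\delta n$.

The sum of these differences over $x\in X_i$ accounts exactly for the change in $F$, except on pairs inside $X_i$. For such a pair the correction is
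\[
\psi_{x,y}(g'(x),g'(y))-\psi_{x,y}(g'(x),g(y))-\psi_{x,y}(g(x),g'(y))+\psi_{x,y}(g(x),g(y))\le2 .
\]
Since $|X_i|-1\le n/t\le\delta n$, it follows that
\[
\E[F(f_i)-F(f_{i-1})]\le2\delta n|X_i|+|X_i|(|X_i|-1)\le3\delta n|X_i| .
\]
Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}[Targets of small VC dimension]\label{lem:vc}
Suppose that the open balls of $Y$ have VC dimension at most $v$, where $v\ge1$, and so do the closed balls. For $\delta\in(0,1)$ there is $s=O(v/\delta^2)$, depending only on $v$ and $\delta$, such that the problem of embedding any instance into $Y$ is $(\delta,s)$-samplable.
\end{lemma}

\begin{proof}
Fix $x$ and $f$, and consider the sets $V_a=\{y:\psi_{x,y}(a,f(y))=1\}$ for $a\in Y$. Suppose that they shatter $Z\subseteq X$. Then $x\notin Z$. An object $y$ similar to $x$ lies outside $V_a$ exactly when $f(y)$ is in the closed ball of radius $u$ around $a$. So $f$ maps the members of $Z$ that are similar to $x$ injectively onto a set shattered by closed balls, and there are at most $v$ of them. The same argument with open balls of radius $\ell$ applies to the dissimilar members. Hence $|Z|\le2v$, and Theorem \ref{thm:vc} gives \eqref{eq:samplable}.
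\end{proof}

When the alphabet is finite, the anchors can be enumerated. We call a finite metric space \emph{tabulated} if it comes with a table that compares each of its distances with $u$ and with $\ell$.

\begin{lemma}[Finite alphabets]\label{lem:finite}
Let $q\ge2$, $\delta\in(0,1/2]$, and $h=(\log q)/\delta$.
\begin{description}
\item[(1)] Given an explicit labeling problem with $|\Sigma|\le q$, we can compute in time $n^22^{h^{O(1)}}$ a labeling that has value at most $F^*+\delta n^2$ with probability at least $1/2$.
\item[(2)] Given an instance $\gamma$ and a tabulated space $U$ with $|U|\le q$, we can compute in time $nh^{O(1)}+2^{h^{O(1)}}\log^{O(1)}n$ a map $X\to U$ that has cost at most $\opt_U(\gamma)+\delta n^2$ with high probability.
\end{description}
\end{lemma}

\begin{proof}
A family of at most $q$ sets has VC dimension at most $\log_2q$. By Theorem \ref{thm:vc}, the problem is $(\delta/12,s)$-samplable for some $s=O(\delta^{-2}\log q)$. Let $t=\lceil12/\delta\rceil$, and break ties by a fixed order on the alphabet. By Lemma \ref{lem:anchors} and Markov's inequality, with probability at least $1/2$ over $R$ some $z$ satisfies $F(f_{R,z})-F^*\le\delta n^2/2$. There are at most $q^{st}=2^{h^{O(1)}}$ choices of $z$. Evaluating all of them proves (1).

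For (2), draw $\lceil\log_2(2n)\rceil$ independent samples, and list all pairs $(R,z)$ in which $R$ is one of them. Except with probability $1/(2n)$, some listed pair has cost at most $\opt_U(\gamma)+\delta n^2/2$. For any $f$ we have $\cost(f)=\frac{n^2}{2}\E[\psi_{x,y}(f(x),f(y))]$, where $x,y$ are independent and uniform. By Hoeffding's inequality, $h^{O(1)}\log n$ random pairs $(x,y)$ suffice to estimate all listed costs to within $\delta n^2/4$, except with probability $1/(2n)$. This uses only individual values $f_{R,z}(x)$, each computable in time $(qs)^{O(1)}$. The pair with the smallest estimate has cost at most $\opt_U(\gamma)+\delta n^2$.

It remains to write down its map. The value $f_{R,z}(x)$ depends only on the block of $x$, and on whether $x$ is similar, dissimilar or equal to each of the $s$ objects in the corresponding row of $R$. We precompute the answer in all $t3^s$ cases. Each object then takes time $h^{O(1)}$.
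\end{proof}

\section{Learning Euclidean metric spaces without distortion}\label{sec:euclid}

We now replace $\R^d$ by a finite subset, to which Lemma \ref{lem:finite} applies.

\subsection{Universal hosts}

Fix $d$, $u$ and $\ell$. A finite set $U\subset\R^d$ is \emph{$\delta$-universal} if
\[
\opt_U(\gamma)\le\opt_{\R^d}(\gamma)+\delta n^2
\]
for every $n$ and every instance $\gamma$ with $n$ objects and thresholds $u,\ell$.

\begin{lemma}[Computing a universal host]\label{lem:host}
For every $\delta\in(0,1/2]$, a tabulated $\delta$-universal set of size $2^{(d/\delta)^{O(1)}}$ can be computed deterministically in time $2^{(d/\delta)^{O(1)}}b^{O(1)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vc}, there is $s=O(d/\delta^2)$ such that every embedding problem into $\R^d$ is $(\delta/3,s)$-samplable. Let $t=\lceil3/\delta\rceil$. We view a choice of anchors as a point $z\in\R^{dst}$.

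\emph{Canonical positions.}
Let $I$ be the set of the $t4^s$ triples $\sigma=(i,A,B)$ with $i\in[t]$ and $A,B\subseteq[s]$. For each of them, consider the closed set
\[
K_\sigma(z)=\big\{a\in\R^d:\ \|a-z_{i,j}\|_2\le u\text{ for all }j\in A,\quad\|a-z_{i,j}\|_2\ge\ell\text{ for all }j\in B\big\}.
\]
Order $\R^d$ by comparing the vectors $(\|a\|_2^2,a_1,\ldots,a_d)$ lexicographically, and call this order $\preceq$. Every nonempty closed set has a least point, because its points of minimum norm form a nonempty compact set. Let $\pi_\sigma(z)$ be the least point of $K_\sigma(z)$, or the origin if $K_\sigma(z)$ is empty.

The \emph{type} of $z$ records, for all $\sigma,\sigma'\in I$, the truth values of the two statements
\begin{equation}\label{eq:type}
\|\pi_\sigma(z)-\pi_{\sigma'}(z)\|_2\le u,
\qquad
\|\pi_\sigma(z)-\pi_{\sigma'}(z)\|_2\ge\ell .
\end{equation}
Let $Z\subset\R^{dst}$ be a finite set containing a point of every type that occurs, and let
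\[
U=\{\pi_\sigma(z):\sigma\in I,\ z\in Z\}.
\]

\emph{Universality.}
Fix an instance $\gamma$. For any $R$, $z$ and $x\in X_i$, let $a$ minimize \eqref{eq:response}. Let $A$ be the set of $j$ with $\{x,y_{i,j}\}\in\cS$ and $\|a-z_{i,j}\|_2\le u$. Let $B$ be the set of $j$ with $\{x,y_{i,j}\}\in\cD$ and $\|a-z_{i,j}\|_2\ge\ell$. For $\sigma=(i,A,B)$ we have $a\in K_\sigma(z)$, and so $\pi_\sigma(z)\in K_\sigma(z)$. Every term of \eqref{eq:response} that vanishes at $a$ therefore vanishes at $\pi_\sigma(z)$. Thus $\pi_\sigma(z)$ is also a minimizer.

We may hence break ties by choosing $\pi_\sigma(z)$ for the first triple $\sigma=(i,A,B)$, in a fixed order, that gives a minimizer. This rule uses only $x$ and the $i$-th rows of $R$ and $z$. By Lemma \ref{lem:anchors}, there are a point $z$ and indices $\sigma(x)\in I$ such that the map $x\mapsto\pi_{\sigma(x)}(z)$ has cost at most $\opt_{\R^d}(\gamma)+\delta n^2$. Take $z'\in Z$ of the same type as $z$. The map $x\mapsto\pi_{\sigma(x)}(z')$ has values in $U$ and violates exactly the same pairs.

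\emph{Computation.}
The relation $a=\pi_\sigma(z)$ is expressed by the formula $\Psi_\sigma(z,a)$ given by
\[
\forall a'\,\forall a''\ \Big[a\in K_\sigma(z)\wedge\big(a'\notin K_\sigma(z)\vee a\preceq a'\big)\Big]\vee\Big[a=0\wedge a''\notin K_\sigma(z)\Big].
\]
After squaring norms and clearing denominators, it has $(s+d)^{O(1)}$ atoms of degree at most $2$ and bit length $O(b)$. Each statement in \eqref{eq:type} says that there exist $a,\bar a$ that satisfy $\Psi_\sigma(z,a)$, $\Psi_{\sigma'}(z,\bar a)$ and one more quadratic inequality. This is a formula with two quantifier blocks and $(d/\delta)^{O(1)}$ variables.

Apply Theorem \ref{thm:qe}(1) to each of these $2|I|^2$ formulas separately, and let $\mathcal Q$ be the set of all polynomials in $z$ that appear in the results. Their number and their degrees are $2^{(d/\delta)^{O(1)}}$, and their signs determine the type of $z$. So Theorem \ref{thm:qe}(2) computes a suitable set $Z$ of size $2^{(d/\delta)^{O(1)}}$.

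For $z^\circ\in Z$, the condition $z=z^\circ$ is a quantifier-free formula, formed from the defining polynomials and isolating intervals of the coordinates. The point $\pi_\sigma(z^\circ)$ is the only solution $a$ of $\exists z\,[z=z^\circ\wedge\Psi_\sigma(z,a)]$. We find it by eliminating the quantifiers, applying Theorem \ref{thm:qe}(2), and testing each returned point. Each such test, and each entry of the table of $U$, is an existential sentence in at most $2d$ variables.

The applications of Theorem \ref{thm:qe} are nested to constant depth, and each involves $(d/\delta)^{O(1)}$ variables. Hence all counts and degrees remain $2^{(d/\delta)^{O(1)}}$, and all bit lengths remain $2^{(d/\delta)^{O(1)}}b$. This gives the stated size and running time.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Let $\delta=\eps/8$. Compute a $\delta$-universal set $U$ by Lemma \ref{lem:host}, and apply Lemma \ref{lem:finite}(2) to it. With high probability the resulting map satisfies
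\[
\cost(\widehat f)\le\opt_U(\gamma)+\delta n^2\le\opt_{\R^d}(\gamma)+2\delta n^2\le(\zeta+\eps)\binom n2,
\]
where we used $n^2\le4\binom n2$ for $n\ge2$. The running time follows from $\log|U|\le(d/\eps)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jl}]
We use the Johnson--Lindenstrauss lemma in the following form \cite{DG03}. There is $d_0=O(\eps'^{-2}\log(1/\eps))$ such that, for every $d>d_0$, some random linear map $\R^d\to\R^{d_0}$ preserves the length of any fixed vector up to a factor $1+\eps'$ with probability at least $1-\eps/2$.

If $d\le d_0$, apply Theorem \ref{thm:euclid}. Otherwise, compose an optimal embedding with the random map. By linearity of expectation, the instance with thresholds $(1+\eps')u$ and $\ell/(1+\eps')$ has a $1$-embedding into $\R^{d_0}$ with accuracy at least $1-\zeta-\eps/2$. Apply Theorem \ref{thm:euclid} to this instance with error $\eps/2$, and regard $\R^{d_0}$ as a coordinate subspace of $\R^d$.
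\end{proof}

\section{Learning Euclidean metric spaces with few similar pairs}\label{sec:sparse}

We first show that an optimal solution can be cut into well-connected clusters. We then show how to find a small superset of such a cluster, and finally describe the local search.

Write $m=|\cS|$ and $\opt=\opt_{\R^d}(\gamma)$, and fix an optimal map $f^*$. Recall that $\opt\le m$. Isolated vertices of $G_\cS$ can be placed far from everything else at no cost. We remove them, so that all degrees are positive and $n\le2m$. We use the parameters
\[
\eta=\frac{\eps}{10},\qquad
K=\left(\left\lfloor\frac{du}{\eta\ell}\right\rfloor+1\right)^d,\qquad
\alpha=\frac{\eta}{3K},\qquad
\kappa=\frac{2}{\alpha\eta},\qquad
r=1+\left\lceil\frac2\alpha\ln\frac4\alpha\right\rceil,
\]
\[
M=5r\kappa^3,\qquad
\delta=\frac{\eta^3}{12KM^2},\qquad
p=\left(\frac{\alpha^2\eta}{4r\kappa}\right)^r .
\]
The numbers $K,1/\alpha,\kappa,r,M,1/\delta$ are at most $(\lambda d/\eps)^{O(d)}$. We write $\Gamma$ for a bound of the form $2^{(\lambda d/\eps)^{O(d)}}$, which may change from line to line. In particular $1/p\le\Gamma$.

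\subsection{Decomposing an optimal solution}

We start with the familiar shifted grid \cite{HM85}.

\begin{lemma}\label{lem:grid}
For every $f:X\to\R^d$ and $\xi>0$, there is a tiling of $\R^d$ by half-open cubes of side $\sqrt d\,u/\xi$ that separates at most $\xi|\cS|$ of the similar pairs satisfied by $f$.
\end{lemma}

\begin{proof}
Translate an axis-parallel grid of this side length uniformly at random. Two points at distance at most $u$ have $\ell_1$-distance at most $\sqrt d\,u$, so they are separated with probability at most $\xi$. Some translation does at least as well as the expectation.
\end{proof}

Call a set $C\subseteq X$ with $|C|\ge2$ \emph{cohesive} if
\begin{description}
\item[(C1)] $\deg(x)\le|C|/\eta$ for all $x\in C$, and
\item[(C2)] $e(A,C\setminus A)\ge\alpha|A|\,|C\setminus A|$ for all $A\subseteq C$.
\end{description}
The degree in (C1) is taken in the whole graph $G_\cS$.

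\begin{lemma}[Cohesive decomposition]\label{lem:decomp}
There is a partition $P$ of $X$ into singletons and cohesive sets such that
\[
\sum_{C\in P}|C|^2\le6Km
\qquad\text{and}\qquad
\cut(P)+\sum_{C\in P}\cost(f^*|_C)\le\opt+4\eta m .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:grid} to $f^*$ with $\xi=\eta$, and let $P_0$ be the partition of $X$ induced by the cubes. Each cube has diameter $du/\eta$. Divide it into $K$ congruent subcubes, which then have diameter less than $\ell$. Let $n_Q$ be the number of objects that $f^*$ maps to the subcube $Q$. A pair inside one subcube is either similar or violated by $f^*$. Therefore $\sum_Q\binom{n_Q}2\le m+\opt\le2m$, and $\sum_Qn_Q^2\le4m+n\le6m$. By the Cauchy--Schwarz inequality, $\sum_{C\in P_0}|C|^2\le6Km$.

We refine $P_0$ as long as some cluster $C$ with $|C|\ge2$ is not cohesive. If (C1) fails at $x$, we make $x$ a singleton. This separates fewer than $|C|<\eta\deg(x)$ similar pairs. It happens at most once for each $x$, so these steps separate at most $2\eta m$ similar pairs in total. Otherwise (C2) fails for some $A$, and we split $C$ into $A$ and $C\setminus A$. Less than an $\alpha$ fraction of the pairs separated in such a step are similar. The clusters of $P_0$ contain at most $3Km$ pairs, and each is separated at most once. So these steps separate at most $3\alpha Km=\eta m$ similar pairs in total.

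Let $P$ be the final partition. Refining does not increase $\sum|C|^2$. Including those separated by the grid, $P$ separates at most $4\eta m$ similar pairs that $f^*$ satisfies. Every other pair counted on the left side of the second inequality is violated by $f^*$ and is counted once.
\end{proof}

\subsection{Enclosing a cohesive set}

\begin{lemma}[Random exploration]\label{lem:explore}
There is a randomized procedure which, given $v\in X$ with $\deg(v)=\Delta$, runs in time $\Gamma\Delta^2$ and returns a set $W\subseteq X$ with the following properties.
\begin{description}
\item[(1)] $|W|\le M\Delta$, and every member of $W$ has degree at most $\kappa\Delta$.
\item[(2)] For every cohesive set $C$ that contains $v$, we have $\Pr[C\subseteq W]\ge p$.
\end{description}
\end{lemma}

\begin{proof}
Let $H$ be the subgraph of $G_\cS$ induced by the vertices of degree at most $\kappa\Delta$; it contains $v$. Start with $B_0=\{v\}$. For $i=1,\ldots,r$, choose $v_i$ uniformly from $B_{i-1}$, and set $B_i=B_{i-1}\cup N_H(v_i)$. Return
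\[
W=\{v\}\cup\big\{x\in V(H):|N_H(x)\cap B_r|\ge\Delta/(2\kappa)\big\}.
\]
We have $|B_r|\le1+r\kappa\Delta\le2r\kappa\Delta$. The adjacency lists of the members of $B_r$ therefore have total length at most $2r\kappa^2\Delta^2$. The procedure reads only these lists, given the degrees and scratch arrays that are set up once. The same bound gives $|W|\le1+4r\kappa^3\Delta\le M\Delta$. This proves (1) and the running time.

Let $C\ni v$ be cohesive, and let $k=|C|$. By (C2), every member of $C$ has at least $\alpha(k-1)\ge\alpha k/2$ neighbors in $C$. Together with (C1), this gives
\begin{equation}\label{eq:degree}
\alpha k/2\le\Delta\le k/\eta .
\end{equation}
So all degrees in $C$ are at most $k/\eta\le\kappa\Delta$, and $C\subseteq V(H)$. Let $A_i=B_i\cap C$. Since $v_1=v$, we have $|A_i|\ge1+\alpha(k-1)\ge\alpha k$ for all $i\ge1$.

In step $i\ge2$, call $x\in A_{i-1}$ \emph{useful} if it has at least $\frac\alpha2|C\setminus A_{i-1}|$ neighbors in $C\setminus A_{i-1}$. At least $\frac\alpha2|A_{i-1}|$ vertices are useful. This is clear if $A_{i-1}=C$. Otherwise, by (C2), the useful vertices send at least $\frac\alpha2|A_{i-1}|\,|C\setminus A_{i-1}|$ edges to $C\setminus A_{i-1}$, and each sends at most $|C\setminus A_{i-1}|$. Hence, whatever the earlier choices were, $v_i$ is useful with probability at least
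\[
\frac{\alpha^2k/2}{2r\kappa\Delta}\ge\frac{\alpha^2\eta}{4r\kappa}.
\]
With probability at least $p$, all of $v_2,\ldots,v_r$ are useful. In that case
$|C\setminus B_r|\le(1-\alpha/2)^{r-1}k\le\alpha k/4$.
Every member of $C$ then has at least $\alpha k/4$ neighbors in $B_r$. By \eqref{eq:degree}, $\alpha k/4\ge\alpha\eta\Delta/4=\Delta/(2\kappa)$, and so $C\subseteq W$.
\end{proof}

\subsection{The algorithm: Local search over copies of the host}

Compute a $\delta$-universal set $U$ by Lemma \ref{lem:host}, and an integer $\Lambda>\diam(U)+u+\ell$. This takes time $\Gamma b^{O(1)}$, and $|U|\le\Gamma$. The \emph{copies} of $U$ are its translates by the vectors $(j\Lambda,0,\ldots,0)$ for $j=1,2,\ldots$. Points in different copies are more than $u+\ell$ apart. So a pair mapped to different copies is violated exactly when it is similar.

The algorithm maintains a map $f$ from $X$ to the union of the copies. Initially every object has its own copy, so $\cost(f)=m$. A \emph{move} $(C,h)$ consists of a set $C\subseteq X$ and a map $h:C\to U$. It places $C$ in a previously unused copy according to $h$, and leaves the other objects where they are. Its \emph{gain} is the resulting decrease in cost, which equals
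\begin{equation}\label{eq:gain}
\viol_f(C)-e(C,X\setminus C)-\cost(h).
\end{equation}
Here $\viol_f(C)$ is the number of pairs that $f$ violates and that have at least one endpoint in $C$.

\begin{lemma}[Finding a move]\label{lem:move}
A move with $C=\{v\}$ can be evaluated and applied in time $\Gamma\deg(v)$. Further, let $W$ be returned by Lemma \ref{lem:explore} on input $v$. In time $\Gamma\deg(v)^2$ we can find, evaluate and apply a move whose gain, with probability at least $1/2$, is within $\delta|W|^2$ of the largest gain of a move with $C\subseteq W$.
\end{lemma}

\begin{proof}
For each point of each used copy, we store the number of objects mapped to it. From these counters we obtain the number of objects at distance less than $\ell$ from $f(x)$ in time $\Gamma$. One pass over the adjacency list of $x$ then gives the number of violated pairs that contain $x$. Applying a move takes time $\Gamma|C|$. This proves the first claim.

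For the second, define a labeling problem on $W$ with alphabet $U\cup\{\bot\}$. The label $\bot$ means that the object stays, and the label $a\in U$ means that it goes to the point $a$ of the new copy. Let $\psi_{x,y}$ indicate whether $\{x,y\}$ is violated after the move. Let $w_x$ count the pairs $\{x,y\}$ with $y\notin W$ that are violated after the move. Thus $w_x(a)=e(\{x\},X\setminus W)$ for $a\in U$, and $w_x(\bot)$ is the current number of violated pairs at $x$ minus the number of those that lie inside $W$. By Lemma \ref{lem:explore}(1), all these functions can be computed in time $\Gamma\deg(v)^2$.

Labelings correspond to moves with $C\subseteq W$, and the gain of a move is $\viol_f(W)$ minus the value of its labeling. The claim follows from Lemma \ref{lem:finite}(1).
\end{proof}

The algorithm performs a sequence of \emph{trials}. A trial picks $v\in X$ uniformly at random, and then takes one of three branches.
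\begin{itemize}
\item With probability $1/2$, it considers moving $v$ alone to a new copy.
\item With probability $1/(2\deg(v))$, it computes $W$ by Lemma \ref{lem:explore} and considers the move found by Lemma \ref{lem:move}.
\item Otherwise it does nothing.
\end{itemize}
The move under consideration is applied only if its gain is positive.

\begin{lemma}[Progress]\label{lem:progress}
Let $\mu=p\eta/(4n)$. For every current map $f$, one trial decreases the cost in expectation by at least $\mu\,(\cost(f)-2\,\opt-9\eta m)$.
\end{lemma}

\begin{proof}
Let $P$ be the partition from Lemma \ref{lem:decomp}. For $C\in P$ define
\[
g_C=\viol_f(C)-e(C,X\setminus C)-\cost(f^*|_C)-2\delta(M/\eta)^2|C|^2 .
\]
We claim that, with probability at least $\mu$, the trial picks a vertex of $C$ and decreases the cost by at least $g_C$. If $C$ is a singleton, then by \eqref{eq:gain} the first branch achieves this with probability $1/(2n)\ge\mu$.

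Suppose that $C$ is cohesive. Since $U$ is $\delta$-universal, some $h:C\to U$ has $\cost(h)\le\cost(f^*|_C)+\delta|C|^2$. Consider the event that $v\in C$, the second branch is taken, $C\subseteq W$, and the search in Lemma \ref{lem:move} succeeds. By (C1), its probability is at least
\[
\sum_{v\in C}\frac1n\cdot\frac1{2\deg(v)}\cdot p\cdot\frac12\ge\mu .
\]
On this event, the gain of the move found is at least the gain of $(C,h)$ minus $\delta|W|^2$. Since $|W|\le M\deg(v)\le(M/\eta)|C|$, it is at least $g_C$ by \eqref{eq:gain}. This proves the claim.

The events for different clusters are disjoint, and a trial never increases the cost. So the expected decrease is at least $\mu\sum_C\max\{g_C,0\}\ge\mu\sum_Cg_C$. Every violated pair has an endpoint in some cluster, so $\sum_C\viol_f(C)\ge\cost(f)$. Also $\sum_Ce(C,X\setminus C)=2\,\cut(P)$. By Lemma \ref{lem:decomp} and the choice of $\delta$,
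\[
\sum_{C\in P}g_C\ge\cost(f)-2(\opt+4\eta m)-2\delta(M/\eta)^2\cdot6Km=\cost(f)-2\,\opt-9\eta m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Perform $T=\lceil4/(\mu\eta)\rceil\le\Gamma n$ trials. Let $\mathcal E_i$ be the event that the cost after $i$ trials exceeds $2\,\opt+10\eta m=2\,\opt+\eps m$. The cost never increases, so $\mathcal E_T\subseteq\mathcal E_i$ for $i\le T$. On $\mathcal E_i$, Lemma \ref{lem:progress} shows that the next trial decreases the cost by at least $\mu\eta m$ in expectation. The total decrease is at most $m$. Therefore
\[
m\ge\sum_{i=0}^{T-1}\mu\eta m\Pr[\mathcal E_i]\ge T\mu\eta m\Pr[\mathcal E_T],
\]
and $\Pr[\mathcal E_T]\le1/4$.

By Lemmas \ref{lem:explore} and \ref{lem:move}, the expected time of a trial is at most
\[
\frac\Gamma n\sum_{v\in X}\left(\deg(v)+\frac{\deg(v)^2}{\deg(v)}\right)=\frac{4\Gamma m}{n}.
\]
So the expected time of all trials is bounded by $\Gamma m$. We stop the run if it exceeds four times this bound, which happens with probability at most $1/4$. A run thus takes time $\Gamma m$ and succeeds with probability at least $1/2$. Its final cost is known exactly, since all gains are. We perform $\lceil\log_2n\rceil$ independent runs, where $n$ is the original number of objects, and return the best result. Each isolated vertex is put in a copy of its own. The total time, including the computation of $U$, is $\Gamma\big((n+m)\log n+b^{O(1)}\big)$.
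\end{proof}

\section{Learning tree metric spaces without distortion}\label{sec:tree}

We show that a single tree is nearly optimal for all instances. Let $\opt_{\mathrm{tree}}(\gamma)$ be the minimum cost of a map into the vertex set of a tree.

\subsection{A universal tree}

\begin{lemma}\label{lem:treevc}
In a tree metric space, the open balls have VC dimension at most $2$, and so do the closed balls.
\end{lemma}

\begin{proof}
Let $v_1,v_2,v_3$ be distinct vertices, and let $o$ be the vertex common to the three paths between them. Assume that $v_1$ is the one closest to $o$. For any center $a$, the path from $a$ to $v_2$ or the path from $a$ to $v_3$ passes through $o$. Hence
\[
\rho(a,v_1)\le\rho(a,o)+\rho(o,v_1)\le\max\{\rho(a,v_2),\rho(a,v_3)\}.
\]
So every ball that contains $v_2$ and $v_3$ also contains $v_1$.
\end{proof}

\begin{lemma}[Computing a universal tree]\label{lem:treehost}
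Given $\delta\in(0,1/2]$, $u$ and $\ell$, we can compute in time $2^{\delta^{-O(1)}}b^{O(1)}$ a tabulated tree $\widehat T$ with $2^{\delta^{-O(1)}}$ vertices, such that $\opt_{V(\widehat T)}(\gamma)\le\opt_{\mathrm{tree}}(\gamma)+\delta n^2$ for every $n$ and every instance $\gamma$ with $n$ objects and thresholds $u,\ell$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:vc} and \ref{lem:treevc}, there is $s=O(\delta^{-2})$ such that every embedding problem into a tree is $(\delta/3,s)$-samplable. Let $t=\lceil3/\delta\rceil$ and $k=t(s+1)^4$.

We first show that $2k$ vertices suffice for any one instance $\gamma$. Let $T^*$ be an optimal tree for $\gamma$. Apply Lemma \ref{lem:anchors} with $\Sigma=V(T^*)$, breaking ties by a fixed order on the vertices. This gives a map $f=f_{R,z}$ of cost at most $\opt_{\mathrm{tree}}(\gamma)+\delta n^2$. In block $i$, the expression \eqref{eq:response} depends on $a$ only through the two sets
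\[
\{j:\rho(a,z_{i,j})\le u\}\qquad\text{and}\qquad\{j:\rho(a,z_{i,j})<\ell\}.
\]
By the Sauer--Shelah lemma there are at most $(s+1)^4$ such pairs of sets. For each pair, only the first vertex that realizes it can be chosen. Hence $|f(X)|\le k$. Take the smallest subtree of $T^*$ containing $f(X)$, and suppress its vertices of degree two outside $f(X)$, adding up the lengths. The result $T'$ has at most $2k$ vertices and the same distances on $f(X)$.

We now construct $\widehat T$. Enumerate all triples $(T,A,B)$, where $T$ is an unweighted tree on $[k']$ for some $k'\le2k$, and $A,B\subseteq\binom{[k']}2$. There are $2^{O(k^2)}$ of them. For each triple, use linear programming to look for nonnegative edge lengths under which all pairs in $A$ are at distance at most $u$ and all pairs in $B$ are at distance at least $\ell$. If such lengths exist, keep one solution and contract its edges of length zero. Form $\widehat T$ by joining each kept tree to a new root with one edge of length $1$. This does not change distances inside a kept tree. All lengths are rational, so the table can be computed directly.

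One of the triples consists of the tree underlying $T'$, the set of pairs at distance at most $u$ in $T'$, and the set of pairs at distance at least $\ell$ in $T'$. Its linear program is feasible. Viewed as a map into the tree kept for this triple, $f$ still satisfies every pair that it satisfied in $T'$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $\delta=\eps/8$. Compute $\widehat T$ by Lemma \ref{lem:treehost}, and apply Lemma \ref{lem:finite}(2) with $U=V(\widehat T)$. With high probability the cost is at most $\opt_{\mathrm{tree}}(\gamma)+2\delta n^2\le(\zeta+\eps)\binom n2$. The running time follows from $\log|U|\le\eps^{-O(1)}$.
\end{proof}

\section{NP-hardness of learning with few similar pairs}\label{sec:hard}

We need hard instances of Correlation Clustering whose gap is proportional to $|\cS|$. We obtain them from the following theorem, by a local replacement in the style of the classical reduction to Partition into Triangles \cite{GJ79}.

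\begin{theorem}[Petrank \cite{Pet94}]\label{thm:petrank}
There are constants $B$ and $\theta>0$ for which the following is NP-hard. Given a family of triples on $3q$ elements, with each element in at most $B$ triples, distinguish the case where it contains $q$ disjoint triples from the case where every set of disjoint triples in it has size at most $(1-\theta)q$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $\beta=\theta/(120B)$, $u=1$ and $\ell=\lceil d/\beta\rceil+1$. Take a nonempty family as in Theorem \ref{thm:petrank}. The graph $G_\cS$ has a vertex for each element. For each triple $\{x_1,x_2,x_3\}$, it has six private vertices $a_1,a_2,a_3,a_1',a_2',a_3'$ and the edges of five triangles: the three \emph{outer} triangles $\{x_i,a_i,a_i'\}$, and the two \emph{inner} triangles $\{a_1,a_2,a_3\}$ and $\{a_1',a_2',a_3'\}$. All other pairs are dissimilar. Let $n$ be the number of vertices and $m=|\cS|$. There are at most $Bq$ triples, so $m\le15Bq$.

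Every edge lies in exactly one triangle. It follows that $e(C)\le|C|^2/4$ for every set $C$ that is not a triangle. Indeed, this is immediate for $|C|\le4$. For $k=|C|\ge5$, averaging over the subsets of size $k-1$ and using induction gives $e(C)\le\frac{k}{k-2}\lfloor(k-1)^2/4\rfloor<\lfloor k^2/4\rfloor+1$.

For a partition $P$, let $\cc(P)$ be $\cut(P)$ plus the number of dissimilar pairs inside its clusters. Then
\[
\cc(P)=m-\sum_{C\in P}\left(2e(C)-\binom{|C|}2\right).
\]
The term of $C$ equals $|C|$ if $C$ is a triangle, and is at most $|C|/2$ otherwise. Call a vertex \emph{uncovered} if its cluster is not a triangle, and let $\nu(P)$ be the number of uncovered vertices. We obtain
\begin{equation}\label{eq:cc}
\cc(P)\ge m-n+\nu(P)/2 .
\end{equation}

Suppose that there are $q$ disjoint triples. Their outer triangles, together with the inner triangles of all other triples, partition the vertices. Map each of these triangles to a single point, with the points far apart. This shows that $\opt_{\R^d}(\gamma)\le m-n$.

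Suppose instead that at most $(1-\theta)q$ triples can be disjoint, and let $P$ be any partition. Call a triple \emph{selected} if its three outer triangles are clusters of $P$. Selected triples are disjoint. If one outer triangle of a triple is a cluster, then neither of its inner triangles is. In that case the triple is selected or has an uncovered private vertex. So every element outside the selected triples is uncovered, or belongs to a triple with an uncovered private vertex. There are at most $3\nu(P)$ such elements, and at least $3\theta q$. Thus $\nu(P)\ge\theta q$, and \eqref{eq:cc} gives
\[
\cc(P)\ge m-n+\theta q/2\ge m-n+4\beta m .
\]
Now apply Lemma \ref{lem:grid} to an optimal map with $\xi=\beta$, and let $P$ be the induced partition. The cubes have diameter $d/\beta<\ell$, so the map violates every dissimilar pair inside a cluster. Hence $\cc(P)\le\opt_{\R^d}(\gamma)+\beta m$, and $\opt_{\R^d}(\gamma)\ge m-n+3\beta m$.

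A number between $\opt_{\R^d}(\gamma)$ and $(1+\beta)\opt_{\R^d}(\gamma)+\beta m$ is at most $m-n+2\beta m$ in the first case, and at least $m-n+3\beta m$ in the second. It therefore distinguishes them.
\end{proof}

\begin{thebibliography}{BDMN26}

\bibitem[ABH26]{ABH26}
P.~Anderson, A.~Bakshi, and S.~B. Hopkins.
Additive approximation schemes for low-dimensional embeddings.
In \emph{SODA}, 2026. arXiv:2509.09652.

\bibitem[AKK99]{AKK99}
S.~Arora, D.~Karger, and M.~Karpinski.
Polynomial time approximation schemes for dense instances of NP-hard problems.
\emph{J. Comput. Syst. Sci.}, 58(1), 1999.

\bibitem[AS08]{AS08}
N.~Alon and A.~Shapira.
A characterization of the (natural) graph properties testable with one-sided error.
\emph{SIAM J. Comput.}, 37(6), 2008.

\bibitem[BBC04]{BBC04}
N.~Bansal, A.~Blum, and S.~Chawla.
Correlation clustering.
\emph{Machine Learning}, 56, 2004.

\bibitem[BDMN26]{BDMN26}
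S.~Bhore, D.~Dey, A.~de Mesmay, and A.~Newman.
Fitting Euclidean distances with minimum disagreements.
arXiv:2612.07493, 2026.

\bibitem[BPR06]{BPR06}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem[CCL+25]{CCL25}
N.~Cao, V.~Cohen-Addad, S.~Li, E.~Lee, D.~R. Lolck, A.~Newman, M.~Thorup, L.~Vogl, S.~Yan, and H.~Zhang.
Solving the correlation cluster LP in sublinear time.
arXiv:2503.20883, 2025.

\bibitem[CFG+24]{CFG24}
V.~Cohen-Addad, C.~Fan, S.~Ghoshal, E.~Lee, A.~de Mesmay, A.~Newman, and T.~C. Wang.
A PTAS for $\ell_0$-low rank approximation: Solving dense CSPs over reals.
In \emph{SODA}, 2024. arXiv:2311.00892.

\bibitem[CGW05]{CGW05}
M.~Charikar, V.~Guruswami, and A.~Wirth.
Clustering with qualitative information.
\emph{J. Comput. Syst. Sci.}, 71(3), 2005.

\bibitem[CLP+24]{CLP24}
V.~Cohen-Addad, D.~R. Lolck, M.~Pilipczuk, M.~Thorup, S.~Yan, and H.~Zhang.
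Combinatorial correlation clustering.
In \emph{STOC}, 2024. arXiv:2404.05433.

\bibitem[CS26]{CS26}
G.~Carenini and C.~Seth.
Testing implies distance estimation with polynomial loss.
arXiv:2611.04276, 2026.

\bibitem[DG03]{DG03}
S.~Dasgupta and A.~Gupta.
An elementary proof of a theorem of Johnson and Lindenstrauss.
\emph{Random Structures \& Algorithms}, 22(1), 2003.

\bibitem[DHK+21]{DHK21}
E.~Demaine, A.~Hesterberg, F.~Koehler, J.~Lynch, and J.~Urschel.
Multidimensional scaling: Approximation and complexity.
In \emph{ICML}, 2021.

\bibitem[Dud79]{Dud79}
R.~M. Dudley.
Balls in $\R^k$ do not cut all subsets of $k+2$ points.
\emph{Advances in Mathematics}, 31(3), 1979.

\bibitem[Fan26]{Fan26}
C.~Fan.
The approximation complexity of Euclidean metric repair.
arXiv:2611.40693, 2026.

\bibitem[FN07]{FN07}
E.~Fischer and I.~Newman.
Testing versus estimation of graph properties.
\emph{SIAM J. Comput.}, 37(2), 2007.

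\bibitem[GGR98]{GGR98}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
Property testing and its connection to learning and approximation.
\emph{J. ACM}, 45(4), 1998.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. Freeman, 1979.

\bibitem[HM85]{HM85}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{J. ACM}, 32(1), 1985.

\bibitem[IMS19]{IMS19}
D.~Ihara Centurion, N.~Mohammadi, and A.~Sidiropoulos.
Algorithms for metric learning via contrastive embeddings.
In \emph{SoCG}, 2019. Theorem numbers refer to the arXiv version, first posted in July 2018.

\bibitem[Kul13]{Kul13}
B.~Kulis.
Metric learning: A survey.
\emph{Foundations and Trends in Machine Learning}, 5(4), 2013.

\bibitem[Pet94]{Pet94}
E.~Petrank.
The hardness of approximation: Gap location.
\emph{Computational Complexity}, 4, 1994.

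\bibitem[Ren92]{Ren92}
J.~Renegar.
On the computational complexity and geometry of the first-order theory of the reals, Parts I--III.
\emph{J. Symbolic Comput.}, 13(3), 1992.

\bibitem[Ver18]{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
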